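\documentclass[a4paper,12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{rough}{``Theorem''}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\unif}{\mathsf{Unif}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\uPi}{\overline{\Pi}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cx}{\leq_{\mathrm{cx}}}

\title{One random set suffices: exact and admissible imprecise-probabilistic characterizations of frequentist inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
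\citet{martin2021} showed that a nested family of tests or confidence regions is matched or beaten by an inferential model (IM), provided that a compatibility condition holds and that parameter-dependent random sets may be fused. This paper removes both provisos. In every model on a standard Borel sample space, every valid plausibility contour is generated exactly by a data-generating equation and one fixed random set. The IM can also be chosen so that no valid procedure has essentially smaller regions. When efficiency is measured by power, an admissible improvement exists in every dominated model if randomization is allowed. Without randomization it can fail to exist, even for a normal mean. For a natural parameter of an exponential family, every exact p-value has an improvement that is uniformly most powerful among all of its improvements, simultaneously at all levels. It is given by the shadow measures of martingale transport.

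\smallskip

\emph{Keywords and phrases:} admissibility; complete class; confidence region; consonance; inferential model; p-value; random set; shadow measure.
\end{abstract}

\section{Introduction}

Bayesian inference is usually presented as a calculus for uncertainty, and frequentist inference as a list of procedures. \citet{martin2021} argued that the frequentist side has a calculus too, that of consonant plausibility functions. His main theorems start from a nested family of tests or confidence regions with error rate control. They return an inferential model (IM), built from random sets along the lines of \citet{ml2013}, whose tests or regions are at least as efficient.

That characterization has three limitations. First, it assumes a compatibility condition whose scope was left open. Second, it needs a different random set for each parameter value, together with a fusion step that is not part of the original construction. Third, the IM it returns need not be admissible. In Martin's Behrens--Fisher example, it can be strictly shortened at every level; see Section~\ref{SS:bf}.

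Later work addresses parts of this. \citet[][Appendix~G]{martin2025} gives a version stated directly for possibility contours. \citet[][Theorem~4.1]{cui2022} represent a confidence curve with one random set, but through a pivotal equation that does not generate the data and that, for a conservative curve, involves an extra unknown function. \citet{raner2026a,raner2026b} finds optimal contours for specified risks, under unbiasedness or invariance, or for a given association. Outside the IM literature, \citet{ramdas2020} show that p-values for a dominated hypothesis have admissible pointwise improvements, and \citet{larsson2025} study the same question for e-values. Those results treat one hypothesis at a time, so they need not preserve consonance.

The statement one would like is that \emph{every} valid procedure is matched or beaten by an \emph{unfused} IM that \emph{cannot be improved further}. This paper determines the senses in which that is true.

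\begin{rough}
Every nested family of valid tests, or of valid non-empty confidence regions, has the same p-values as an IM built from one fixed random set. If efficiency means inclusion of regions, and the regions have a common point, then such an IM can be chosen to be an admissible improvement. If efficiency means power, then an admissible improvement exists among randomized IMs in dominated models, but need not exist among non-randomized ones. For exact procedures concerning a natural parameter of an exponential family, it is unique and explicit.
\end{rough}

Section~\ref{S:setup} fixes notation. The first two claims are proved in Section~\ref{S:main} and the last two in Section~\ref{S:power}. Section~\ref{S:remarks} shows that the assumptions of the existence results cannot simply be dropped. Illustrations, open problems, and concluding remarks follow in Sections~\ref{S:examples}--\ref{S:conclusion}.

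\section{Valid inferential models}
\label{S:setup}

\subsection{Setup and notation}

The data $X$ take values in a standard Borel space $\XX$ and have distribution $\prob_\theta$, where $\theta$ lies in an arbitrary set $\Theta$. The quantity of interest is $\phi=\phi(\theta)$, with range $\Phi$. Generic values are written $\vartheta$ and $\varphi$. In $[0,1]$, I take $\sup\varnothing=0$ and $\inf\varnothing=1$. Inequalities between functions hold everywhere unless stated otherwise.

A Borel function $f:\XX\to[0,1]$ is a \emph{valid p-value} for $\Theta_0\subseteq\Theta$ if
\[ \prob_\theta\{f(X)\le\alpha\}\le\alpha \quad\text{for all $\theta\in\Theta_0$ and $\alpha\in[0,1]$}, \]
and it is \emph{exact} if equality always holds. Let $\V(\Theta_0)$ be the set of valid p-values. Increasing a valid p-value preserves validity. So does passing to the limit $f$ of a decreasing sequence $(f_n)$, because $\prob_\theta(f<\alpha)=\lim_n\prob_\theta(f_n<\alpha)\le\alpha$ for every $\alpha$.

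\begin{defn}
A \emph{contour} for $\phi$ is a function $(x,\varphi)\mapsto p_x(\varphi)\in[0,1]$ that is Borel in $x$. It is \emph{valid} if $x\mapsto p_x(\varphi)$ belongs to $\V_\varphi:=\V(\{\vartheta:\phi(\vartheta)=\varphi\})$ for each $\varphi$. It is \emph{normalized} if $\sup_\varphi p_x(\varphi)=1$ for each $x$.
\end{defn}

A \emph{valid consonant IM} is a plausibility measure $\uPi_x(A)=\sup_{\vartheta\in A}\pi_x(\vartheta)$ whose contour $\pi$, for $\theta$ itself, is valid and normalized. For every $A\subseteq\Theta$ and $\theta\in A$, the event $\{\uPi_X(A)\le\alpha\}$ then has outer $\prob_\theta$-probability at most $\alpha$. The marginal contour for $\phi$ is $\pi^\phi_x(\varphi)=\sup_{\vartheta:\phi(\vartheta)=\varphi}\pi_x(\vartheta)$, and the derived regions and tests are
\[ C_\alpha^\star(x)=\{\varphi:\pi_x^\phi(\varphi)>\alpha\},\qquad T_\alpha^\star(x)=1\{\uPi_x(\Theta_0)\le\alpha\}. \]

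\subsection{Construction from a random set}

The construction of \citet{ml2013} has three steps.

\smallskip\noindent\emph{A-step.} Choose an \emph{association} $X=a(\theta,U)$. Here $U$ has a known law $\prob_U$ on $\UU$, each $a(\theta,\cdot)$ is measurable, and $a(\theta,U)\sim\prob_\theta$.

\smallskip\noindent\emph{P-step.} Choose a random set $\RS$, supported on a nested collection $\mathbb S$ of closed sets containing $\varnothing$ and $\UU$, with $\prob_\RS(\RS\subseteq K)=\sup\{\prob_U(S):S\in\mathbb S,\,S\subseteq K\}$. The purpose of these conditions is the calibration property
\begin{equation}\label{eq:calibrated}
\prob_U\{\gamma(U)\le\alpha\}\le\alpha\quad\text{for all $\alpha$},\qquad\text{where }\gamma(u)=\prob_\RS(\RS\ni u).
\end{equation}

\smallskip\noindent\emph{C-step.} Form $\Theta_x(\RS)=\{\vartheta:x=a(\vartheta,u)\text{ for some }u\in\RS\}$, which must be almost surely non-empty for each $x$, and report $\uPi_x(A)=\prob_\RS\{\Theta_x(\RS)\cap A\ne\varnothing\}$.

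\smallskip
The fused IMs of \citet{martin2021} evaluate the contour at $\vartheta$ with a random set that depends on $\vartheta$. Here the auxiliary variable and the random set are fixed once and for all.

\begin{defn}
An IM constructed by the three steps above is \emph{canonical} if $U=(U_1,U_2)$ is uniform on $\UU=(0,1)^2$ and $\RS=\{u\in\UU:u_1\ge\xi\}$, with $\xi\sim\unif(0,1)$.
\end{defn}

This random set meets the conditions of the P-step. It gives $\uPi_x(A)=\sup_{\vartheta\in A}\pi_x(\vartheta)$, where
\begin{equation}\label{eq:canonical}
\pi_x(\vartheta)=\sup\{u_1:a(\vartheta,u)=x\}.
\end{equation}
The non-emptiness requirement in the C-step holds exactly when $\pi$ is normalized.

\section{Main results}
\label{S:main}

\subsection{Characterization of contours}

The idea is to simulate the data by first drawing a uniform variable that lies below the p-value. To recover even a conservative p-value from this variable, it must be able to come arbitrarily close to the p-value. The following coupling achieves that. For smooth marginals it is the maximum entropy coupling of ordered variables \citep{butucea2018,arnold2020}. I give a direct proof that allows atoms.

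\begin{lem}\label{lem:coupling}
Let $Z\in[0,1]$ have distribution function $F$ with $g(t):=t-F(t)\ge0$ on $[0,1]$. Let $\mathcal E$ be an independent standard exponential variable and, with $1/0=\infty$, put
\[ V=\inf\Bigl\{t\in[0,Z]:\int_t^Z\frac{ds}{g(s)}\le\mathcal E\Bigr\}. \]
Then $V\sim\unif(0,1)$, $V\le Z$, and $\prob(V>t\mid Z=z)>0$ whenever $0\le t<z$.
\end{lem}

\begin{proof}
Fix $t\in[0,1)$. For $z>t$, monotone convergence gives
\[ \prob(V\le t\mid Z=z)=e(z):=\exp\Bigl\{-\int_t^z\frac{ds}{g(s)}\Bigr\}, \]
which is less than 1 because $g\le1$. Since $\prob(V\le t)=F(t)+\int_{(t,1]}e\,dF$, it remains to show that the integral equals $g(t)$.

The function $g$ is right-continuous with $g(1)=0$, so it has a first zero $b$ in $[t,1]$. For $s>b$, $g(s)\le s-b$, and hence $e=0$ on $(b,1]$. This settles the case $b=t$.

If $b>t$, then $g$ is lower semicontinuous and positive on $[t,b)$. So $e$ is locally Lipschitz there, with $e(t)=1$ and $g\,de=-e\,ds$. Therefore $d(ge)=e\,(ds-dF)-e\,ds=-e\,dF$, and
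\[ \int_{(t,b)}e\,dF=g(t)-g(b-)\,e(b). \]
The jump of $F$ at $b$ equals $g(b-)$, and its contribution cancels the last term.
\end{proof}

\begin{thm}\label{thm:rep}
A contour $\pi$ for $\theta$ is the contour of a canonical IM if and only if it is valid and normalized. Moreover, the association can be chosen so that, for each $\theta$ and $\prob_\theta$-almost every $x$, $\pi_x(\theta)$ is the essential supremum of $U_1$ given $a(\theta,U)=x$.
\end{thm}

\begin{proof}
By \eqref{eq:canonical}, a canonical IM satisfies $\pi_{a(\theta,U)}(\theta)\ge U_1$, so its contour is valid. It is normalized by the C-step.

Conversely, fix $\theta$ and write $f(x)=\pi_x(\theta)$. Take $X\sim\prob_\theta$ and apply Lemma~\ref{lem:coupling} to $Z=f(X)$, with $\mathcal E$ independent of $X$. Since $\XX$ is standard Borel, $X$ has a regular conditional law given $V$, and that law can be simulated from one uniform variable \citep[][Theorem~6.3 and Lemma~3.22]{kallenberg2002}. So there is a Borel map $b:\UU\to\XX$ such that $(b(U),U_1)$ has the law of $(X,V)$. In particular, $b(U)\sim\prob_\theta$, the claim about the essential supremum holds for $b$, and
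\begin{equation}\label{eq:below}
u_1\le f(b(u))
\end{equation}
for almost every $u$. Two changes on null sets will give \eqref{eq:canonical} at every $x$.

First, validity forces $\sup f=1$, so there are points $x_k$ with $f(x_k)>1-1/k$. Wherever \eqref{eq:below} fails, redefine $b(u)=x_k$ with $k=\lceil(1-u_1)^{-1}\rceil$. Second, take an uncountable Borel null set $N\subset(0,1)$ and a Borel surjection $\kappa:N\to\XX$. Redefine $b(u)=\kappa(u_2)$ whenever $u_2\in N$ and $u_1\le f(\kappa(u_2))$.

Now \eqref{eq:below} holds everywhere. Also, for each $x$ and each $u_1\in(0,f(x))$, some $u_2$ has $b(u_1,u_2)=x$. Thus $\sup\{u_1:b(u)=x\}=f(x)$ for all $x$. Set $a(\theta,\cdot)=b$. Normalization of $\pi$ gives the non-emptiness required in the C-step.
\end{proof}

The second assertion shows that the representation is not an artifact of null sets: almost everywhere, the contour can be read off the joint law of $(X,U)$. Theorem~\ref{thm:rep} also shows that every valid fused IM has the same output as an unfused one.

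\subsection{Characterization of confidence regions}

Given any family $\{C_\alpha:\alpha\in[0,1]\}$ of regions for $\phi$, nested or not, define
\begin{equation}\label{eq:p}
p_x(\varphi)=\inf\{\alpha:\varphi\notin C_\alpha(x)\}.
\end{equation}
I assume that $p$ is Borel in $x$. This is automatic if the sets $\{x:\varphi\in C_\alpha(x)\}$ are Borel and the family is \emph{nested}, that is, decreasing in $\alpha$. Say that an IM \emph{refines} the family if $C_\alpha^\star(x)\subseteq C_\alpha(x)$ for all $x$ and $\alpha$.

\begin{defn}
Let $\mu$ be a $\sigma$-finite measure on $\XX$. A valid normalized contour $q$ for $\phi$ is \emph{$\mu$-admissible} if every valid normalized contour $r\le q$ satisfies, for each $\varphi$, $r_x(\varphi)=q_x(\varphi)$ for $\mu$-almost every $x$.
\end{defn}

If $\mu$ dominates the model, this says that no valid nested family of non-empty subregions excludes any additional parameter value with positive probability. The next theorem does not require domination.

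\begin{thm}\label{thm:regions}
Let $\{C_\alpha\}$ be a family of regions for $\phi$, with $p$ as in \eqref{eq:p}.
\begin{enumerate}
\item[{\rm (a)}] Some valid consonant IM refines the family if and only if $p$ is valid and normalized. In that case, a canonical IM has marginal contour exactly $p$. For a nested family, the condition is that, for every $\alpha<1$, $C_\alpha$ has coverage probability at least $1-\alpha$ and is never empty.
\item[{\rm (b)}] Suppose that $p$ is valid and $\bigcap_{\alpha<1}C_\alpha(x)\ne\varnothing$ for all $x$. Then, for every $\sigma$-finite $\mu$, the family is refined by a canonical IM whose marginal contour is $\mu$-admissible.
\end{enumerate}
\end{thm}

The hypotheses of (b) are implied by the coverage and nestedness assumptions of \citet{martin2021}, without compatibility. The proof uses a standard exhaustion lemma, which takes the place of the transfinite induction common in such existence results; cf.\ \citet{ramdas2020}.

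\begin{lem}\label{lem:minimal}
Let $\mathscr F$ be a set of Borel functions $\XX\to[0,1]$ that is closed under limits of decreasing sequences. Below each $f_0\in\mathscr F$ there is an $f\in\mathscr F$ that is \emph{$\mu$-minimal}: every $h\in\mathscr F$ with $h\le f$ equals $f$ $\mu$-almost everywhere.
\end{lem}

\begin{proof}
Replace $\mu$ by an equivalent finite measure. Choose $f_n\in\mathscr F$ below $f_{n-1}$ with integral within $1/n$ of the infimum over all such choices, and let $f=\lim f_n$. If $h\in\mathscr F$ and $h\le f$, then $h$ was a candidate at every step. So $\int h\,d\mu\ge\int f\,d\mu-1/n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regions}]
(a) By \eqref{eq:p}, an IM refines the family if and only if $\pi^\phi\le p$. If a valid consonant IM does so, then $\pi_x(\theta)\le p_x(\phi(\theta))$, so $p$ is valid and normalized. For the converse, apply Theorem~\ref{thm:rep} to $\pi_x(\vartheta)=p_x(\phi(\vartheta))$. For a nested family,
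\[ p_x(\varphi)<\alpha\implies\varphi\notin C_\alpha(x)\implies p_x(\varphi)\le\alpha. \]
As $\alpha$ varies, this makes validity equivalent to coverage, and normalization equivalent to non-emptiness.

(b) By Theorem~\ref{thm:rep}, it suffices to find a $\mu$-admissible $q\le p$. Minimizing separately at each $\varphi$ could destroy normalization. So I first protect enough values equal to 1, and then release those that turn out to be redundant. Assume, without loss of generality, that $\mu$ is finite.

\emph{Step 1: protected sets.} The Borel sets $E_\varphi=\{x:p_x(\varphi)=1\}$ cover $\XX$. Choose a countable $J\subseteq\Phi$ that maximizes $\mu(\bigcup_{\varphi\in J}E_\varphi)$, and let $R$ be the complement of this union. For $\varphi\in J$, take disjoint Borel sets $D_\varphi\subseteq E_\varphi$ with union $R^c$. For $\varphi\notin J$, put $D_\varphi=E_\varphi\cap R$, which is $\mu$-null by the choice of $J$. The sets $D_\varphi$ still cover $\XX$.

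\emph{Step 2: first minimization.} For each $\varphi$, choose $f_\varphi\le p_\cdot(\varphi)$ that is $\mu$-minimal in $\{f\in\V_\varphi:f=1\text{ on }D_\varphi\}$. Then
\begin{equation}\label{eq:forced}
h\in\V_\varphi,\ h\le f_\varphi\implies h=f_\varphi\quad\text{$\mu$-almost everywhere outside $D_\varphi$},
\end{equation}
because $\max(h,1_{D_\varphi})$ belongs to that set and lies below $f_\varphi$.

\emph{Step 3: second minimization.} For $\varphi\notin J$, put $q_x(\varphi)=f_\varphi(x)$. For $\varphi\in J$, let
\[ L_\varphi=\Bigl\{x\in D_\varphi:\sup_{\psi\ne\varphi}f_\psi(x)=1\Bigr\}, \]
and choose $q_\cdot(\varphi)\le f_\varphi$ that is $\mu$-minimal in $\mathscr F_\varphi=\{f\in\V_\varphi:f=f_\varphi\text{ outside }L_\varphi\}$. Lemma~\ref{lem:minimal} applies whether or not $L_\varphi$ is measurable. The contour $q$ is valid and $q\le p$. By disjointness,
\begin{equation}\label{eq:others}
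q_x(\psi)=f_\psi(x)\quad\text{whenever $\varphi\in J$, $x\in D_\varphi$, and $\psi\ne\varphi$}.
\end{equation}

\emph{Step 4: normalization.} Each $x$ lies in some $D_\varphi$. If $\varphi\in J$ and $x\in L_\varphi$, then $\sup_{\psi\ne\varphi}q_x(\psi)=1$ by \eqref{eq:others}. In every other case $q_x(\varphi)=1$.

\emph{Step 5: admissibility.} Let $r\le q$ be valid and normalized. For $\varphi\notin J$, the required equality follows from \eqref{eq:forced}, since $D_\varphi$ is null. So let $\varphi\in J$. For $x\in D_\varphi\setminus L_\varphi$, $\sup_{\psi\ne\varphi}r_x(\psi)<1$, and normalization forces $r_x(\varphi)=1=f_\varphi(x)$.

Let $h$ equal $r_\cdot(\varphi)$ on $D_\varphi$ and $f_\varphi$ elsewhere. Then $r_\cdot(\varphi)\le h\le q_\cdot(\varphi)$ and $h=f_\varphi$ outside $L_\varphi$, so $h\in\mathscr F_\varphi$. Minimality gives $h=q_\cdot(\varphi)$ almost everywhere, and \eqref{eq:forced} gives $r_\cdot(\varphi)=h$ almost everywhere.
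\end{proof}

\subsection{Characterization of tests}

For tests, normalization costs nothing, because parameter values outside the null hypothesis can supply it.

\begin{thm}\label{thm:tests}
Let $\{T_\alpha\}$ be a family of tests of a non-empty proper subset $\Theta_0$ of $\Theta$, and suppose that $p(x)=\inf\{\alpha:T_\alpha(x)=1\}$ is Borel. Some valid consonant IM satisfies $T_\alpha\le T_\alpha^\star$ for all $\alpha$ if and only if $p\in\V(\Theta_0)$. For nested rejection regions, this means that each $T_\alpha$ has size at most $\alpha$. When $p\in\V(\Theta_0)$, a canonical IM has $\uPi_x(\Theta_0)=p(x)$. For each $\sigma$-finite $\mu$, there is also a canonical IM for which $x\mapsto\uPi_x(\Theta_0)$ lies below $p$ and is $\mu$-minimal in $\V(\Theta_0)$.
\end{thm}

\begin{proof}
The inequalities $T_\alpha\le T^\star_\alpha$ are together equivalent to $\uPi_x(\Theta_0)\le p(x)$, which gives necessity. The nested case is as in Theorem~\ref{thm:regions}(a). For sufficiency, let $q$ be either $p$ or a $\mu$-minimal element below it. Apply Theorem~\ref{thm:rep} to the contour that equals $q(x)$ on $\Theta_0$ and 1 elsewhere.
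\end{proof}

\section{Beyond inclusion: efficiency as power}
\label{S:power}

A procedure that discards half of the data may admit no pointwise improvement, so a decision-theoretic complete class theorem has to compare power. Fix $\Theta_0$. A \emph{randomized} p-value or IM is one based on $(X,W)$, with $W\sim\unif(0,1)$ independent of $X$. Theorem~\ref{thm:tests} applies to these enlarged data, so every valid p-value in this section equals $\uPi(\Theta_0)$ for a canonical IM. Write $q\succeq p$ if
\[ \prob_\theta(q\le\alpha)\ge\prob_\theta(p\le\alpha)\quad\text{for all $\theta\notin\Theta_0$ and $\alpha\in[0,1]$}. \]
A valid $q$ is \emph{power-admissible} if every valid, possibly randomized, $r\succeq q$ also satisfies $q\succeq r$.

\subsection{Dominated models}

Existence follows from the classical weak compactness argument, applied to all levels at once.

\begin{prop}\label{prop:exist}
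If the model is dominated by a $\sigma$-finite measure $\mu$, then every valid $p$ has a power-admissible randomized improvement $q\succeq p$.
\end{prop}

\begin{proof}
Let $(\alpha_j)$ enumerate the rationals in $(0,1)$. Since $L^1(\mu)$ is separable, there are $\theta_i\notin\Theta_0$ whose densities are dense among those of the alternatives. Let $\mathscr K$ be the set of families $(\psi_\alpha)$ of $[0,1]$-valued elements of $L^\infty(\mu)$, indexed by these rationals and non-decreasing in $\alpha$, such that
\[ \E_\theta\psi_\alpha\le\alpha\ \text{ for $\theta\in\Theta_0$},\qquad\E_\theta\psi_\alpha\ge\prob_\theta(p\le\alpha)\ \text{ for $\theta\notin\Theta_0$}. \]
This set contains $\psi_\alpha=\prob(p\le\alpha\mid X)$ and is compact in the product of the weak-star topologies. Choose a member that maximizes $\sum_{i,j}2^{-i-j}\E_{\theta_i}\psi_{\alpha_j}$, and put $q(x,w)=\inf\{\alpha:w\le\psi_\alpha(x)\}$. For $\alpha<1$, $\prob_\theta(q\le\alpha)=\lim_{\beta\downarrow\alpha}\E_\theta\psi_\beta$. So $q$ is valid and $q\succeq p$.

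If $r\succeq q$ is valid, then its test functions belong to $\mathscr K$, and
\[ \prob_{\theta_i}(r\le\alpha_j)\ge\prob_{\theta_i}(q\le\alpha_j)\ge\E_{\theta_i}\psi_{\alpha_j}. \]
Maximality forces equality throughout. Density and right-continuity then give $q\succeq r$.
\end{proof}

\subsection{Exponential families}

Much more is true when the model has densities proportional to
\begin{equation}\label{eq:expfam}
\exp\{\phi\,Y(x)+\eta^\top Z(x)\},\qquad\theta=(\phi,\eta)\in I\times\Omega.
\end{equation}
Here $I$ is an open interval, $\Omega\subseteq\RR^k$ is open and non-empty, and $\Theta_0=\{\phi_0\}\times\Omega$ with $\phi_0\in I$. The case $k=0$, with no nuisance parameter, is included. I use the standard facts that $Z$ is complete and sufficient under $\Theta_0$, that $(Y,Z)$ is complete, and that power functions can be differentiated under the integral sign \citep[][Ch.~2 and 4]{lr2005}.

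At a single level, a test is improved by accepting on an interval of $Y$-values with the same conditional mass and first moment \citep{birnbaum1955,matthes1967}. Those intervals need not be nested across levels, as Section~\ref{SS:normal} shows, so they need not define an IM. The right substitute comes from martingale transport.

For finite measures on $\RR$ with finite first moments, write $B\cx A$ if $\int h\,dB\le\int h\,dA$ for all convex $h$. Equivalently, $A$ and $B$ have the same mass and first moment, and $\int|y-c|\,dB\le\int|y-c|\,dA$ for all $c$. Write $A\le\nu$ for the setwise order. Suppose that some $A$ satisfies $B\cx A\le\nu$. Then the following hold.
\begin{itemize}
\item[S1.] Among all such $A$, there is a least one for $\cx$. It is called the \emph{shadow} $\Sh^\nu(B)$.
\item[S2.] If $B=B_1+B_2$, then $\Sh^\nu(B)=\Sh^\nu(B_1)+\Sh^{\nu-\Sh^\nu(B_1)}(B_2)$, and both terms are defined.
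\item[S3.] If $B$ is a point mass and $\nu$ has no atoms, then $\Sh^\nu(B)$ is the restriction of $\nu$ to an interval.
\item[S4.] With $P_B(c)=\int(c-y)^+\,B(dy)$, the function $P_\nu-P_{\Sh^\nu(B)}$ is the greatest convex minorant of $P_\nu-P_B$.
\end{itemize}
Properties S1--S3 are Lemma~4.6, Theorem~4.8, and Example~4.7 of \citet{bj2016}. Property S4 is due to \citet{bhn2022}. Couplings generated by a monotone family of shadows, like the one below, were introduced by \citet{bj2021}.

Let $\nu^z$ be the law of $Y$ given $Z=z$ under $\Theta_0$. For an exact, possibly randomized, p-value $r$, define under $\Theta_0$
\[ A_\alpha^z(r)=\prob(Y\in\cdot\,,\ r>\alpha\mid Z=z),\qquad m_r(u,z)=\E(Y\mid r=u,\,Z=z), \]
and let $B^z_\alpha(r)$ be the image under $m_r(\cdot,z)$ of Lebesgue measure on $(\alpha,1)$. By sufficiency, none of these depends on $\eta$.

\begin{thm}\label{thm:shadow}
In the model \eqref{eq:expfam}, let $p$ be an exact, possibly randomized, p-value. There is an exact randomized p-value $q$ such that, for almost every $z$,
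\begin{equation}\label{eq:shadow}
A^z_\alpha(q)=\Sh^{\nu^z}\{B_\alpha^z(p)\}\quad\text{for all $\alpha\in[0,1]$}.
\end{equation}
It satisfies $q\succeq r$ for every valid $r\succeq p$, including $r=p$. Consequently $q$ is power-admissible, and every power-admissible improvement of $p$ has the same conditional law as $q$ given $(Y,Z)$.
\end{thm}

\begin{proof}
Statements involving $z$ hold for almost every $z$. All the $\prob_\theta$ have the same null sets.

\emph{Step 1: exact p-values.} If $r$ is exact, then completeness of $Z$ makes $r$ uniform given $Z=z$ under $\Theta_0$. Jensen's inequality, conditionally on $(r,Z)$, gives
\begin{equation}\label{eq:jensen}
B^z_\alpha(r)\cx A^z_\alpha(r)\le\nu^z.
\end{equation}
Also, by Bayes's formula,
\begin{equation}\label{eq:power}
\prob_{\phi,\eta}(r>\alpha\mid Z=z)=\frac{\int e^{(\phi-\phi_0)y}\,A^z_\alpha(r)(dy)}{\int e^{(\phi-\phi_0)y}\,\nu^z(dy)}.
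\end{equation}

\emph{Step 2: construction.} By \eqref{eq:jensen} and S1, the shadows in \eqref{eq:shadow} exist. They have mass $1-\alpha$, equal $\nu^z$ at $\alpha=0$, and decrease setwise in $\alpha$ by S2. Hence there is a probability $Q^z$ on $\RR\times(0,1)$, with marginals $\nu^z$ and $\unif(0,1)$, such that
\[ Q^z\{\,\cdot\times(\alpha,1)\}=\Sh^{\nu^z}\{B_\alpha^z(p)\}. \]
It is measurable in $z$ by S4, since the convex minorant of a continuous function is a countable infimum of chords. Use $W$ to draw $q$ from the $Q^Z$-conditional law of the second coordinate, given that the first equals $Y$. Then $q$ is exact and satisfies \eqref{eq:shadow}.

\emph{Step 3: every improvement has the same conditional means.} Let $r\succeq p$ be valid. For fixed $\alpha$ and $\eta$, the function
\[ \Delta(\phi)=\prob_{\phi,\eta}(p>\alpha)-\prob_{\phi,\eta}(r>\alpha) \]
is differentiable and is non-negative for $\phi\ne\phi_0$. Exactness of $p$ and validity of $r$ give $\Delta(\phi_0)\le0$. Therefore $\Delta(\phi_0)=\Delta'(\phi_0)=0$. So $r$ is exact, and
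\[ \E_{\phi_0,\eta}\bigl[Y\,(1\{p>\alpha\}-1\{r>\alpha\})\bigr]=0\quad\text{for all $\eta$}. \]
Completeness of $Z$ gives $\int_\alpha^1m_r(u,z)\,du=\int_\alpha^1m_p(u,z)\,du$, simultaneously for all rational $\alpha$. Hence $m_r=m_p$ almost everywhere, and $B^z_\alpha(r)=B^z_\alpha(p)$.

\emph{Step 4: comparison.} By Step~3, \eqref{eq:jensen}, and S1, $A^z_\alpha(q)\cx A^z_\alpha(r)$. The integrand in \eqref{eq:power} is convex, so $q\succeq r$. In particular $q\succeq p$. Any valid $r\succeq q$ therefore satisfies $r\succeq p$ and so $q\succeq r$, which proves admissibility. Finally, if $r\succeq p$ is power-admissible, then $q\succeq r$ implies that $q$ and $r$ have the same power functions. Completeness of $(Y,Z)$ gives the last claim.
\end{proof}

For $p=W$, the relation $r\succeq p$ is unbiasedness, and $q$ gives the classical uniformly most powerful unbiased tests. That is the case transferred to IMs by \citet{raner2026a}. Theorem~\ref{thm:shadow} says that the same uniform optimality is available relative to any exact benchmark.

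When $k=0$, Lemma~\ref{lem:coupling} places an exact randomized p-value below every valid one. The theorem then identifies the minimal complete class: it consists of the exact p-values satisfying $A_\alpha(p)=\Sh^\nu\{B_\alpha(p)\}$ for all $\alpha$.

Proposition~\ref{prop:exist} and Theorem~\ref{thm:shadow} carry over to confidence regions, with false coverage probabilities as the risk. Apply them to $p_\cdot(\varphi)$ for each $\varphi$. Then reset the new contour to 1 at any estimator $\hat\phi(x,w)$ whose level sets are Borel and null under every $\prob_\theta$. Such an estimator exists whenever $\Phi$ has at least the cardinality of the continuum, for instance a one-to-one function of $w$. This changes no coverage probability and restores normalization, so Theorem~\ref{thm:rep} applies.

\subsection{Randomization cannot be avoided}

\citet{martin2021} works with non-randomized procedures. For a normal mean and a single level, that restriction is harmless. For nested families it rules out a minimal complete class, even when the competitors are non-randomized too.

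\begin{thm}\label{thm:none}
Let $X\sim\nm(\theta,1)$, $\theta\in\RR$, and $\Theta_0=\{0\}$. There is an exact non-randomized p-value $p$ with the following property. For every valid non-randomized $r\succeq p$, some exact non-randomized $r'$ satisfies $r'\succeq r$ but not $r\succeq r'$.
\end{thm}

\begin{proof}
Let $\nu=\nm(0,1)$, write $\nu|_A$ for its restriction to $A$, and write $|F|$ for Lebesgue measure. Put $\alpha_0=1-2\nu[2,3]$, which exceeds $0.95$, and
\begin{equation}\label{eq:example}
p(x)=\begin{cases}\alpha_0+2\nu[-3,x],&-3\le x\le-2,\\ \alpha_0+2\nu[2,x],&2\le x\le3,\\ \nu\{y:|y|\ge|x|,\ |y|\notin[2,3]\},&\text{otherwise}.\end{cases}
\end{equation}
This p-value is exact. Let $m(u)=\E_0(X\mid p=u)$. By symmetry, $m=0$ on $(0,\alpha_0)$. For $u>\alpha_0$, $m(u)$ is the midpoint of the two solutions of $p(x)=u$. So $m$ restricts to a diffeomorphism from $(\alpha_0,1)$ onto $J=(-\frac12,\frac12)$, whose inverse I denote by $m^{-1}$.

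Let $r\succeq p$ be valid and non-randomized. By Step~3 of the previous proof, $r$ is exact and $\E_0(X\mid r=u)=m(u)$ almost everywhere. Put $D_\alpha=\{x:r(x)>\alpha\}$. I will construct sets $D'_\alpha$, decreasing in $\alpha$ up to null sets, such that
\begin{equation}\label{eq:goal}
\nu|_{D'_\alpha}\cx\nu|_{D_\alpha}\quad\text{for all $\alpha\in(0,1)$},
\end{equation}
with the two measures different at $\alpha_0$.

\emph{Step 1: unused points near the conditional means.} Since $\nu(D_{\alpha_0})<0.05<\nu(J)$, the set $J\setminus D_{\alpha_0}$ has positive measure. Let $d(u)=\E_0\{|X-m(u)|\mid r=u\}$, and let $F_0$ be the set of $u>\alpha_0$ with $m(u)\notin D_{\alpha_0}$ and $d(u)=0$. On $\{r\in F_0\}$, $X$ belongs to $D_{\alpha_0}$, yet almost surely $X=m(r)\notin D_{\alpha_0}$. Hence $|F_0|=0$.

It follows that there are $\varepsilon>0$ and a Borel set $K\subseteq J\setminus D_{\alpha_0}$, of positive measure and diameter at most $\varepsilon$, on which $d\circ m^{-1}>2\varepsilon$. Cut $K$ at points $b_1<b_2$ into pieces $K_1,K_2,K_3$, from left to right. Make the middle piece small enough that $F=m^{-1}(K_2)$ satisfies
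\[ 0<|F|\le\min\{\nu(K_1),\nu(K_3)\}. \]

\emph{Step 2: nested replacements.} For $i=1,3$, let $K_i(s)$ be an initial segment of $K_i$ with $\nu$-mass $s$, increasing in $s$. For $\alpha\ge\alpha_0$, put $F_\alpha=F\cap(\alpha,1)$ and
\[ H_\alpha=K_1(s_\alpha)\cup K_3(|F_\alpha|-s_\alpha), \]
where $s_\alpha\in[0,|F_\alpha|]$ is chosen so that $\int_{H_\alpha}x\,d\nu=\int_{F_\alpha}m(u)\,du$. Such a choice exists by the intermediate value theorem, since $b_1\le m\le b_2$ on $F$.

To see that these sets are nested, let $\alpha_0\le\beta<\alpha$. If $s_\beta<s_\alpha$, then $H_\beta$ contains less of $K_1$ and more of $K_3$ than $H_\alpha$ does. So
\[ \int_{F_\beta}(m-b_2)\,du=\int_{H_\beta}(x-b_2)\,d\nu>\int_{H_\alpha}(x-b_2)\,d\nu=\int_{F_\alpha}(m-b_2)\,du. \]
This is impossible, because $F_\beta\supseteq F_\alpha$ and $m\le b_2$ on $F$. The symmetric argument with $b_1$ shows that $|F_\beta|-s_\beta\ge|F_\alpha|-s_\alpha$. Thus $H_\beta\supseteq H_\alpha$.

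\emph{Step 3: levels $\alpha\ge\alpha_0$.} The restrictions of $\nu$ to $H_\alpha$ and to $\{r\in F_\alpha\}$ have the same mass and first moment. For $c$ in the convex hull of $K$,
\[ \int_{H_\alpha}|x-c|\,d\nu\le\varepsilon|F_\alpha|\le\int_{F_\alpha}\{d(u)-\varepsilon\}\,du\le\int_{\{r\in F_\alpha\}}|x-c|\,d\nu. \]
For other $c$, the left side equals $|\int_{H_\alpha}(x-c)\,d\nu|$, and the outer inequality holds because the moments agree. So $\nu|_{H_\alpha}\cx\nu|_{\{r\in F_\alpha\}}$. Therefore the decreasing sets
\[ D'_\alpha=(D_\alpha\setminus\{r\in F\})\cup H_\alpha \]
satisfy \eqref{eq:goal}. The two measures differ at $\alpha_0$, since $H_{\alpha_0}$ has positive measure and misses $D_{\alpha_0}$.

\emph{Step 4: levels $\alpha<\alpha_0$.} Let $\rho=\nu|_{D'_{\alpha_0}}$. The restriction of $\nu$ to $D_\alpha\setminus D_{\alpha_0}$ has mass $\alpha_0-\alpha$ and mean zero. With Step~3, this gives
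\[ \rho+(\alpha_0-\alpha)\delta_0\cx\nu|_{D_\alpha}\le\nu. \]
Since $\Sh^\nu(\rho)=\rho$, S2 shows that the shadow of the left side is $\rho+\Sh^{\nu-\rho}\{(\alpha_0-\alpha)\delta_0\}$. By S3, this equals $\nu|_{D'_\alpha}$ for a Borel set $D'_\alpha\supseteq D'_{\alpha_0}$. These sets decrease in $\alpha$ up to null sets by S2, and they satisfy \eqref{eq:goal} by S1.

\emph{Step 5: the improved p-value.} Let $r'(x)=\sup\{\alpha\in\mathbb Q\cap(0,1):x\in D'_\alpha\}$. Since $\nu(D'_\alpha)=1-\alpha$, the set $\{r'>\alpha\}$ equals $D'_\alpha$ up to a null set, and $r'$ is exact. By \eqref{eq:power} and \eqref{eq:goal}, $r'\succeq r$. By completeness of the normal family, the two power functions at level $\alpha_0$ differ at some $\theta$, and necessarily $\theta\ne0$.
\end{proof}

\section{Technical remarks}
\label{S:remarks}

\subsection{What becomes of compatibility?}

For nested regions with correct coverage, Theorem~\ref{thm:regions}(a) shows that the only obstruction is an empty region. This explains the one failure of compatibility exhibited by \citet{martin2021}. There, $C_\alpha(x)=\{\vartheta\ge0:F_\vartheta(x)\ge\alpha\}$, with $F_\vartheta$ a non-central chi-square distribution function. This region is empty when $\alpha>F_0(x)$, so no consonant IM of any kind refines it. After the point 0 is added to every region, both parts of Theorem~\ref{thm:regions} apply.

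\subsection{When is fusion needed?}

The association in Theorem~\ref{thm:rep} depends on the procedure. This is unavoidable, and it accounts for the role of fusion when the association is prescribed.

\begin{prop}\label{prop:fusion}
Suppose that infinitely many of the $\prob_\theta$ have no atoms. For every association and every integer $n\ge2$, there is a valid normalized contour $p$ for $\theta$ with the following property. Any single random set whose IM has contour $\pi\le p$ satisfies $\gamma(U)\le1/n$ almost surely, and so violates \eqref{eq:calibrated}.
\end{prop}

\begin{proof}
Take distinct $\theta_1,\theta_2,\ldots$ with atomless laws, leaving at least one parameter value unused. At step $k$, partition $\XX$ into $n$ Borel sets of $\prob_{\theta_k}$-probability $1/n$. Choose one, $B_k$, such that $\{u:a(\theta_k,u)\in B_k\}$ covers at least a fraction $1/n$ of the $\prob_U$-mass not yet covered. Together these sets cover almost all of $\UU$.

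Put $p_x(\theta_k)=1/n$ for $x\in B_k$, and $p=1$ otherwise. This contour is valid and normalized. For any random set, $\gamma(u)\le\pi_{a(\vartheta,u)}(\vartheta)$ for all $\vartheta$ and $u$. So $\pi\le p$ implies $\gamma\le1/n$ on the covered set.
\end{proof}

\subsection{On the remaining assumptions}

\emph{The sample space.} Theorem~\ref{thm:rep} fails on general measurable spaces. Adjoin to the Borel sets of $[0,1]$ a set $E$ of inner measure 0 and outer measure 1. Let $\prob_1$ and $\prob_2$ extend Lebesgue measure, with $\prob_1(E)=\prob_2(E^c)=1$, and let $\prob_3$ be their average. Take $p_x(1)=p_x(2)=x$ and $p_x(3)=1$. Suppose that some association and some random set satisfying \eqref{eq:calibrated} give $\pi\le p$. With $X_i=a(i,U)$, it follows that $\gamma(U)\le\min(X_1,X_2)$, so the minimum has mean at least $\frac12$. Both $X_1$ and $X_2$ are uniform, so $X_1=X_2$ almost surely. But almost surely $X_1\in E$ and $X_2\notin E$.

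\smallskip\noindent\emph{The common point.} In Theorem~\ref{thm:regions}(b), non-empty regions are not enough. Let $\XX=\{0,1\}$ with counting measure $\mu$, let $\Theta=\{1,2,\ldots\}$, and let $\prob_k(X=0)=1/(k+2)$. Take $p_0(k)=1-1/(k+2)$ and $p_1(k)=1$. Any valid normalized $q\le p$ has $q_1\equiv1$, and $\sup_kq_0(k)=1$ is not attained. Lowering one value $q_0(k)>\frac12$ to $\frac12$ preserves validity and normalization. So no such $q$ is $\mu$-admissible.

\smallskip\noindent\emph{Domination.} Let $\prob_0=\unif(0,1)$ and $\prob_\theta=\delta_\theta$ for $\theta\in(0,1)$, and test $\Theta_0=\{0\}$. Any valid p-value, randomized or not, can be reset to 0 at one more point. This keeps it valid and increases its power against the corresponding point mass. So domination cannot be dropped from Proposition~\ref{prop:exist}. Nor can the $\mu$-null sets in Theorem~\ref{thm:tests} be replaced by the sets that are null under the whole model.

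\smallskip\noindent\emph{Joint measurability.} The results above assert measurability in $x$, or in $u$, for each fixed parameter value. Suppose that $\Phi$ is standard Borel, $p$ is jointly Borel, and $\lambda$ is a $\sigma$-finite measure on $\Phi$. In Step~2 of the proof of Theorem~\ref{thm:regions}(b), all $\varphi\notin J$ can then be handled by one application of Lemma~\ref{lem:minimal} on $\XX\times(\Phi\setminus J)$, with the measure $\mu\otimes\lambda$. The resulting $q$ is jointly Borel. Its admissibility property holds against jointly Borel competitors, for $\lambda$-almost every $\varphi$.

\section{Illustrations}
\label{S:examples}

\subsection{Behrens--Fisher problem}
\label{SS:bf}

Consider independent normal samples of sizes $n_1\ne n_2$, both at least 2. Let $D$ be the difference of the sample means, $\phi$ its expectation, and $V_1,V_2$ the sample variances. Let $t_j$ be the $1-\alpha/2$ quantile of Student's distribution with $n_j-1$ degrees of freedom. The Hsu--Scheff\'e interval is
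\[ D\pm\max(t_1,t_2)\,(V_1/n_1+V_2/n_2)^{1/2}, \]
and the algorithm of \citet{martin2021} returns it unchanged.

That output is not admissible. For every $\alpha\in(0,1)$, the interval of \citet{banerjee1961},
\[ D\pm(t_1^2V_1/n_1+t_2^2V_2/n_2)^{1/2}, \]
is strictly shorter. To check its coverage, let $w_j\propto\sigma_j^2/n_j$ with $w_1+w_2=1$, and let $G$ be the chi-square distribution function with one degree of freedom. Since $G$ is concave, the coverage probability is
\[ \E\,G\Bigl(\sum_jw_j\,t_j^2V_j/\sigma_j^2\Bigr)\ge\sum_jw_j\,\E\,G(t_j^2V_j/\sigma_j^2)=1-\alpha. \]
These intervals are nested and contain $D$. So Theorem~\ref{thm:regions}(b), with $\mu$ equal to Lebesgue measure, gives a canonical IM whose regions lie inside Banerjee's and whose marginal contour is $\mu$-admissible.

\subsection{Normal mean problem}
\label{SS:normal}

Return to the p-value \eqref{eq:example}. As $\alpha\to1$, the classical improved acceptance interval shrinks to the point $\frac12$. At level $\alpha_0$ it is symmetric and has probability below $0.05$, so it stays away from $\frac12$. The level-by-level improvements are therefore not nested.

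Theorem~\ref{thm:shadow} gives the best nested improvement. Let $f$ be the standard normal density. On $(\alpha_0,1)$, $m'\ge1/\{2f(2)\}$. So $B_{\alpha_0}(p)$ has a density $h=(m^{-1})'$ on $J$, with $0<h\le2f(2)<f$ there. Hence $B_\alpha(p)\le\nu$ for $\alpha\ge\alpha_0$, and these measures are their own shadows.

Thus, on observing $x\in J$, the optimal procedure reports the p-value $m^{-1}(x)$ with probability $h(x)/f(x)\in(0,1)$. The remaining measure $\nu-B_{\alpha_0}(p)$ is ranked by nested intervals on which it has mean zero. The optimum is randomized even though the model is continuous.

\section{Extensions and open problems}

Theorem~\ref{thm:regions}(b) is an existence result, and its regions need not be intervals even when the input regions are. It would be useful to know when an admissible refinement can be computed, or chosen with a prescribed shape. Similarly, Theorem~\ref{thm:rep} gives a Borel association and says nothing about smoothness.

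The uniform optimality in Theorem~\ref{thm:shadow} is specific to a scalar interest parameter, since for vectors a uniformly most powerful unbiased test generally does not exist. Proposition~\ref{prop:exist} still supplies admissible improvements there, but I do not have an explicit description of them. The same is true for conservative p-values in the presence of nuisance parameters.

\section{Conclusion}
\label{S:conclusion}

The original random set construction, with one fixed random set, produces exactly the valid normalized contours. Neither compatibility nor fusion is needed, provided that the association may depend on the procedure. These IMs also contain admissible refinements of all nested tests, and of all nested regions with a common point. When procedures are compared by power, the corresponding complete class theorem holds for randomized IMs in dominated models, and fails for non-randomized ones already for a normal mean.

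\begin{thebibliography}{99}

\bibitem[Arnold et~al.(2020)]{arnold2020}
Arnold, S., Molchanov, I., and Ziegel, J.~F. (2020). Bivariate distributions with ordered marginals. \emph{J. Multivariate Anal.}, 177. arXiv:1902.04299.

\bibitem[Banerjee(1961)]{banerjee1961}
Banerjee, S.~K. (1961). On confidence interval for two-means problem based on separate estimates of variances and tabulated values of $t$-table. \emph{Sankhy\=a A}, 23:359--378.

\bibitem[Beiglb\"ock et~al.(2022)]{bhn2022}
Beiglb\"ock, M., Hobson, D., and Norgilas, D. (2022). The potential of the shadow measure. \emph{Electron. Commun. Probab.}, 27. arXiv:2008.09936.

\bibitem[Beiglb\"ock and Juillet(2016)]{bj2016}
Beiglb\"ock, M. and Juillet, N. (2016). On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.}, 44:42--106.

\bibitem[Beiglb\"ock and Juillet(2021)]{bj2021}
Beiglb\"ock, M. and Juillet, N. (2021). Shadow couplings. \emph{Trans. Amer. Math. Soc.}, 374:4973--5002.

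\bibitem[Birnbaum(1955)]{birnbaum1955}
Birnbaum, A. (1955). Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. \emph{Ann. Math. Statist.}, 26:21--36.

\bibitem[Butucea et~al.(2018)]{butucea2018}
Butucea, C., Delmas, J.-F., Dutfoy, A., and Fischer, R. (2018). Maximum entropy distribution of order statistics with given marginals. \emph{Bernoulli}, 24:115--155.

\bibitem[Cui and Hannig(2022)]{cui2022}
Cui, Y. and Hannig, J. (2022). Demystifying inferential models: a fiducial perspective. arXiv:2205.05612.

\bibitem[Kallenberg(2002)]{kallenberg2002}
Kallenberg, O. (2002). \emph{Foundations of Modern Probability}, 2nd edition. Springer, New York.

\bibitem[Larsson et~al.(2025)]{larsson2025}
Larsson, M., Ramdas, A., and Ruf, J. (2025). Testing hypotheses generated by constraints. arXiv:2504.02974.

\bibitem[Lehmann and Romano(2005)]{lr2005}
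Lehmann, E.~L. and Romano, J.~P. (2005). \emph{Testing Statistical Hypotheses}, 3rd edition. Springer, New York.

\bibitem[Martin(2021)]{martin2021}
Martin, R. (2021). An imprecise-probabilistic characterization of frequentist statistical inference. arXiv:2112.10904.

\bibitem[Martin(2025)]{martin2025}
Martin, R. (2025). Possibilistic inferential models: a review. arXiv:2507.09007.

\bibitem[Martin and Liu(2013)]{ml2013}
Martin, R. and Liu, C. (2013). Inferential models: a framework for prior-free posterior probabilistic inference. \emph{J. Amer. Statist. Assoc.}, 108:301--313.

\bibitem[Matthes and Truax(1967)]{matthes1967}
Matthes, T.~K. and Truax, D.~R. (1967). Tests of composite hypotheses for the multivariate exponential family. \emph{Ann. Math. Statist.}, 38:681--697.

\bibitem[Ramdas et~al.(2020)]{ramdas2020}
Ramdas, A., Ruf, J., Larsson, M., and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.

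\bibitem[Raner(2026a)]{raner2026a}
Raner, M. (2026a). Efficiency of valid inferential models: Choquet-risk optimal possibility measures, and direct comparisons. arXiv:2606.30229.

\bibitem[Raner(2026b)]{raner2026b}
Raner, M. (2026b). Efficient inferential models and their fiducial connections. arXiv:2611.32930.

\end{thebibliography}

\end{document}
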